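\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}

\newcommand{\f}[1][p]{\mathbb{F}_{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the rank problem of Glauberman and Mazza}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $G$ be a finite $p$-group with a maximal elementary abelian subgroup of
order~$p^n$. How large can the rank of~$G$ be? We translate this into a
question about a filtered modular group algebra, and show that the rank is
at most $p^n/(p-1)$. This solves the problem for $p=2$, as the bound $2^n$ is
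attained for every $n\geq 2$. For odd~$p$ it is within a factor $p/(p-1)$ of
the bound $p^{n-1}$ proposed by Glauberman and Mazza, which we prove under
each of several additional hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
\noindent
The rank of a finite $p$-group $G$ is the largest rank of an elementary
abelian subgroup. A subgroup which is \emph{maximal} elementary abelian, in
the sense of inclusion, may have much smaller rank. By Quillen's
work~\cite{Quillen}, the ranks of these subgroups are the dimensions of the
irreducible components of the spectrum of $H^*(G,\f)$. So to compare the
ranks is to ask how far this spectrum can be from equidimensional.

Glauberman and Mazza~\cite{GM}, motivated by endotrivial modules, proved that
for odd~$p$ a maximal elementary abelian subgroup of order~$p^2$ forces the
rank to be at most~$p$. For $p=2$ the corresponding bound is~$4$, by a theorem
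of MacWilliams~\cite{MacW}. The general problem is as follows.
\medskip

\paragraph{\textbf{The rank problem}} (see~\cite{GM})
\quad
Determine the largest rank $r_p(n)$ of a finite $p$-group which has a maximal
elementary abelian subgroup of order~$p^n$. In particular, is
$r_p(n)=p^{n-1}$ for odd~$p$?
\medskip

\noindent
All groups below are finite, and $G$ is always a nontrivial $p$-group.
We prove the following bound.

\begin{theorem}
\label{thm:main}
If $G$ has a maximal elementary abelian subgroup of order~$p^n$, then
\[
\rank(G)\leq \frac{p^n}{p-1}\,.
\]
\end{theorem}

\begin{corollary}
\label{coroll:main}
We have $r_2(n)=2^n$ for all $n\geq 2$. For odd~$p$ we have
\[
p^{n-1}\leq r_p(n)\leq p^{n-1}+p^{n-2}+\cdots+p+1\,.
\]
\end{corollary}

\begin{rk}
Thus the problem is solved for $p=2$. For odd~$p$ we fall short of a full
solution, by a factor of less than $p/(p-1)$.

The best general bounds that we know of in the literature are about the square
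of ours. They go through the largest rank $k$ of a normal elementary abelian
subgroup, which is easily seen to be at most $p^{n-1}$. MacWilliams bounded the
sectional rank by $k(k+4)/4$ for odd~$p$, and Halasi, Podoski, Pyber and
Szab\'o bounded it by $2k+k^2/4$ for $p=2$; see~\cite{HPPS} for both results.
This gives $r_p(n)\leq p^{2n-2}/4+p^{n-1}$ and $r_2(n)\leq 4^{n-2}+2^n$
respectively. Alperin and Glauberman~\cite{AG} give conditions under which the
rank equals~$k$, but equality fails in general.
\end{rk}

\noindent
For self-centralizing subgroups we obtain the exact answer at every prime.
The classical cases are $n=2$, where $G$ has maximal class, and elementary
abelian subgroups of order~$8$, where even the sectional rank is at most
four~\cite{Sitnikov}.

\begin{theorem}
\label{thm:centric}
If $G$ has a subgroup $H$ of order $p^n$ with $C_G(H)\leq H$, then
$\rank(G)\leq p^{n-1}$. This bound is attained for all $p$ and all $n\geq1$.
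\end{theorem}

\noindent
The next two results restrict any counterexample at an odd prime.

\begin{theorem}
\label{thm:odd}
Let $p$ be odd, and let $E\leq G$ be a maximal elementary abelian subgroup of
order~$p^n$. Then $\rank(G)\leq p^{n-1}$ in each of the following cases:
\begin{enumerate}
\item $Z(G)$ is not cyclic.
\item Some $z\in Z(G)$ of order~$p$ is not the $p$th power of an element
of~$C_G(E)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:Jordan}
Suppose that $G$ has a maximal elementary abelian subgroup of order~$p^n$.
Let $A\leq G$ be elementary abelian and normal in its normal closure~$M$.
If each element of order~$p$ in~$M$ acts on~$A$ with at most $b$ Jordan blocks
of size~$p$, then $\rank(A)\leq p^{n-1}+b$.
\end{theorem}

\noindent
Our plan has a parallel in the work of Green, H\'ethelyi and Lilienthal~\cite{GHL}
on Oliver's conjecture. They recast a statement about elementary abelian
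subgroups of large rank as one about modular representations, where two
requirements collide. A maximality condition forces certain operators to have
Jordan blocks of size~$p$, which is their condition~(PS), whereas large rank
produces operators of square zero. We arrange a similar collision in the
regular module of a normal subgroup. A maximal elementary abelian subgroup
yields an operator $\Phi$ with $\Phi^p\neq0$, whereas large rank would
force $\Phi^p=0$. To carry the rank over to this module we use a real-valued
form of Lazard's $N_p$-series~\cite{Lazard}.

\begin{defn}
A \emph{weight function} on~$G$ is a map $w\colon G\to[0,1]\cup\{\infty\}$
which takes the value $\infty$ at the identity only, and satisfies
\begin{description}
\item[(W1)] $w(xy)\geq\min(w(x),w(y))$,
\item[(W2)] $w([x,y])\geq w(x)+w(y)$,
\item[(W3)] $w(x^p)\geq p\,w(x)$.
\end{description}
The sets $G_t=\{x\mid w(x)\geq t\}$ are then normal subgroups. The
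\emph{mass} of~$w$ is
\[
m(w)=\int_0^1\log_p\abs{G_t}\,dt\,.
\]
\end{defn}

\begin{theorem}
\label{thm:weight}
There is a weight function $w$ on~$G$ with $m(w)\geq\rank(G)$.
\end{theorem}

\begin{rk}
The proof of Theorem~\ref{thm:weight} uses a convexity argument of the kind
familiar from Kempf's work on instability~\cite{Kempf}. Its closest relative in
group theory is the measuring argument of Chermak and Delgado~\cite{CD}.
We bound the mass by a Chevalley--Warning argument based on Jennings'
theorem~\cite{Jennings}; for such arguments on abelian groups see~\cite{AM}.
The $p$th power enters through the counting trick in McKay's proof of Cauchy's
theorem~\cite{McKay}.
\end{rk}

\paragraph{\emph{Structure of the paper}}
Theorem~\ref{thm:weight} is proved in \S\ref{sect:weights}, and
\S\ref{sect:algebra} develops the associated filtration of the group algebra.
The bounds in Theorems \ref{thm:main} and~\ref{thm:centric} follow
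in~\S\ref{sect:bound}, and \S\ref{sect:odd} contains the proofs of Theorems
\ref{thm:odd} and~\ref{thm:Jordan}. The examples in \S\ref{sect:example}
establish sharpness, and show where the method stops for odd primes.

\section{The reformulation in terms of weights}
\label{sect:weights}
\noindent
Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A weight function
restricts to a weight function on each subgroup. If $A$ is a normal elementary
abelian subgroup of~$G$, then there is a weight function $w_A$ with value~$1$
on $A\setminus\{1\}$ and value~$0$ outside~$A$. Its mass is $\rank(A)$.
To deal with subgroups that are not normal we need to average weight functions.
Define the \emph{energy} of~$w$ by
\[
q(w)=\int_0^1 2t\log_p\abs{G_t}\,dt\,.
\]

\begin{lemma}
\label{lemma:midpoint}
Let $u,v$ be weight functions on~$G$. There is a weight function~$w$, the
\emph{midpoint} of $u$ and~$v$, whose subgroups are
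\[
G_t=\langle x\in G\mid u(x)+v(x)\geq 2t\rangle\,.
\]
It satisfies $m(w)=\frac12(m(u)+m(v))$. If $u\neq v$ then
$q(w)<\frac12(q(u)+q(v))$.
\end{lemma}

\begin{proof}
The given generating sets are closed under conjugation, so the $G_t$ form a
descending chain of normal subgroups. We have $G_0=G$, and $G_t=1$ for $t>1$.
For $x\neq1$ let $w(x)$ be the largest $t$ with $x\in G_t$. Then (W1) is clear.
The commutator of a generator of~$G_s$ and a generator of~$G_t$ is a generator
of~$G_{s+t}$, and (W2) follows. Hence $G_t/G_{pt}$ has class less than~$p$.
It is also generated by elements of order dividing~$p$. Such a group is
regular and so has exponent dividing~$p$ \cite[III, \S10]{Huppert}.
This gives~(W3).

Write $U_a$, $U_{>a}$ for the subgroups on which $u\geq a$, $u>a$
respectively, and define $V_b$, $V_{>b}$ from~$v$ in the same way. Let
$\Gamma$ be the finite set of pairs $(a,b)$ in which $a$ is zero or a finite
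value of~$u$, and $b$ is zero or a finite value of~$v$. Order $\Gamma$
componentwise, and set
\[
D_{a,b}=(U_{>a}\cap V_b)(U_a\cap V_{>b})\,,\qquad
\mu(a,b)=\log_p\abs{U_a\cap V_b:D_{a,b}}\,.
\]
For an upward closed subset $S\subseteq\Gamma$, let $G_S$ be the product of the
groups $U_a\cap V_b$ with $(a,b)\in S$. We claim that
\begin{equation}
\label{eqn:order}
\log_p\abs{G_S}=\sum_{(a,b)\in S}\mu(a,b)\,.
\end{equation}
To see this, let $S'$ be obtained by removing a minimal element $(a,b)$
from~$S$. Then $D_{a,b}\leq G_{S'}\leq U_{>a}V_{>b}$. If $y\in U_{>a}$ and
$y'\in V_{>b}$ have $yy'\in U_a\cap V_b$, then $y\in V_b$ and $y'\in U_a$.
So $(U_a\cap V_b)\cap G_{S'}=D_{a,b}$, and \eqref{eqn:order} follows by
induction on~$\abs S$.

The groups $U_t$, $V_t$ and $G_t$ are the groups $G_S$ for the subsets defined
by $a\geq t$, by $b\geq t$ and by $a+b\geq2t$. So the masses of $u$, $v$, $w$
are the sums of $a$, $b$, $\frac12(a+b)$ over~$\Gamma$ with
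multiplicities~$\mu(a,b)$, and the energies are the corresponding sums of
squares. This gives the formula for~$m(w)$, and also
\[
\tfrac12(q(u)+q(v))-q(w)=\tfrac14\sum_{(a,b)\in\Gamma}\mu(a,b)(a-b)^2\,.
\]
If the right hand side vanishes, then \eqref{eqn:order} shows that $U_t$, $V_t$
and $U_t\cap V_t$ have the same order for every~$t$. So $u=v$.
\end{proof}

\noindent
The weight functions on~$G$ form a closed subset of the cube
$[0,1]^{G\setminus\{1\}}$. Mass and energy are continuous on this set, for if
$\abs{u-v}\leq\varepsilon$ on $G\setminus\{1\}$ then
$U_{t+\varepsilon}\leq V_t$ and $V_{t+\varepsilon}\leq U_t$.

\begin{corollary}
\label{coroll:invariant}
Let $\mathcal K$ be a nonempty closed set of weight functions on~$G$ which is
stable under $\Aut(G)$ and under taking midpoints. Then the maximum of the mass
on~$\mathcal K$ is attained by an $\Aut(G)$-invariant weight function.
\end{corollary}

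\begin{proof}
By compactness we may maximize the mass, and subject to this minimize the
energy. Lemma~\ref{lemma:midpoint} shows that the resulting element
of~$\mathcal K$ is unique. So every automorphism fixes it.
\end{proof}

\begin{lemma}
\label{lemma:extend}
\begin{enumerate}
\item Let $M$ be normal in~$G$, and let $w$ be a $G$-invariant weight function
on~$M$. Then the extension of~$w$ by zero is a weight function on~$G$ of the
same mass.
\item If $w$ has maximal mass among all weight functions on~$G$, then $w(z)=1$
for each $z\in Z(G)$ of order~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the only condition to check is (W2) for $x\in M$ and $y\notin M$, and
here $w(x^{-1}x^y)\geq w(x)$ by invariance. For~(2), put $Z=\Omega_1(Z(G))$.
Multiplication by elements of~$Z$ alters neither commutators nor $p$th powers.
So the groups $G_tZ$ for $0\leq t\leq1$ define a weight function. Its mass
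exceeds $m(w)$ unless $Z\leq G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
We use induction on $\abs G$. Let $A$ be an elementary abelian subgroup of
largest rank. If $A=G$, take~$w_A$. If not, then $A$ lies in a maximal
subgroup~$M$, which is normal in~$G$. By induction $M$ has a weight function of
mass at least $\rank(A)$. By Corollary~\ref{coroll:invariant}, applied to the
set of all weight functions on~$M$, we may take it to be $\Aut(M)$-invariant.
Now extend by zero.
\end{proof}

\section{The filtered group algebra}
\label{sect:algebra}
\noindent
Let $w$ be a weight function on a $p$-group~$N$. Refine the chain $(N_t)$ to a
chief series $1=K_0<K_1<\cdots<K_l=N$, and pick
$g_i\in K_i\setminus K_{i-1}$. We call $g_1,\ldots,g_l$ a \emph{basis}, and
$w(g_1)\geq\cdots\geq w(g_l)$ the \emph{weights} of~$N$. Exactly
$\log_p\abs{N_t}$ of the weights are at least~$t$, and so their sum is~$m(w)$.
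Each $x\in N$ has a unique expression
\[
x=g_1^{a_1}\cdots g_l^{a_l}\qquad(0\leq a_i<p)\,,
\]
and we define \emph{coordinates} $f_i\colon N\to\f$ by $f_i(x)=a_i$. Put
$X_i=g_i-1\in\f N$. Expanding $g_i^{a_i}=(1+X_i)^{a_i}$ shows that the
\emph{monomials} $X_1^{a_1}\cdots X_l^{a_l}$ with $0\leq a_i<p$ span $\f N$.
Hence they form a basis of it.

By a \emph{product of weight~$s$} we mean an expression
$(x_1-1)\cdots(x_k-1)$ with $k\geq0$, all $x_i\in N\setminus\{1\}$, and
$\sum w(x_i)=s$. As the augmentation ideal is nilpotent, only finitely many of
these expressions are nonzero. Let $I^s$ and $I^{>s}$ be the spans of the
products of weight at least~$s$ and greater than~$s$ respectively. Then
$I^0=\f N$ and $I^sI^t\subseteq I^{s+t}$.

We extend each function $f\colon N\to\f$ linearly to $\f N$. Its \emph{degree}
$\deg f$ is the largest weight of a product on which it is nonzero, with
$\deg 0=-\infty$. So $\deg f\leq s$ means that $f(I^{>s})=0$.

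For the rest of this section we assume that $w$ is strictly positive on~$N$,
and write
\[
\sigma=(p-1)\,m(w)\,.
\]
The following version of Jennings' theorem is essentially in
\cite{Jennings,Lazard}. We include the proof because our weights are real.

\begin{lemma}
\label{lemma:Jennings}
The monomials of weight at least~$s$ form a basis of~$I^s$. In particular
$I^{>\sigma}=0$, and $I^\sigma$ is spanned by $\sum_{x\in N}x$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eqn:product}
xy-1=(x-1)+(y-1)+(x-1)(y-1)\,.
\end{equation}
So if $t>0$ and $x\in N_t$, then $x-1$ is congruent modulo $I^{>t}$ to a linear
combination of the $X_i$ of weight~$t$. Hence $I^s/I^{>s}$ is spanned by the
words of weight~$s$ in the~$X_i$. Next,
\[
X_iX_j-X_jX_i=g_jg_i([g_i,g_j]-1)\qquad\text{and}\qquad X_i^p=g_i^p-1\,.
\]
By (W2) and~(W3), each of these is a linear combination of single letters $X_k$
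of the same weight as the left hand side, modulo terms of higher weight. So we
may reorder a word, and remove $p$th powers from it, at the cost of shorter
words and terms in~$I^{>s}$. By induction on length, the monomials of
weight~$s$ span $I^s/I^{>s}$. The first claim follows by downward induction
over the finitely many weights that occur. Finally, the monomial of largest
weight is $\prod_i X_i^{p-1}=\prod_i(1+g_i+\cdots+g_i^{p-1})=\sum_{x\in N}x$.
\end{proof}

\begin{lemma}
\label{lemma:degree}
Let $f,f'$ be functions from $N$ to~$\f$.
\begin{enumerate}
\item The pointwise product satisfies $\deg(ff')\leq\deg f+\deg f'$.
\item The coordinate $f_i$ has degree $w(g_i)$.
\item If $\sum_{x\in N}f(x)\neq0$, then $\deg f\geq\sigma$.
\item Suppose that $N$ is normal in~$G$, and that $w$ is the restriction of a
weight function on~$G$. For $h\in G$ put $(hf)(x)=f(x^h)$. If $h\neq1$ then
$\deg((h-1)f)\leq\deg f-w(h)$.
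\end{enumerate}
\end{lemma}

\begin{proof}
(1) The linear extension of $ff'$ is $(f\otimes f')\circ\Delta$, where $\Delta$
is the algebra homomorphism with $\Delta(x)=x\otimes x$. As
\[
\Delta(x-1)=(x-1)\otimes1+1\otimes(x-1)+(x-1)\otimes(x-1)\,,
\]
a product of weight~$s$ is sent to a sum of terms $y\otimes y'$, where $y,y'$
are products whose weights add up to at least~$s$.

(2) The linear extension of $f_i$ picks out the coefficient of the
monomial~$X_i$. So this follows from Lemma~\ref{lemma:Jennings}, as does~(3).

(4) We have $x^h-1=(x-1)+x([x,h]-1)$, and the last term lies in
$I^{w(x)+w(h)}$. So $y^h-y\in I^{s+w(h)}$ for each product $y$ of weight~$s$.
Now use $((h-1)f)(y)=f(y^h-y)$.
\end{proof}

\noindent
The next lemma is where the two requirements described in the introduction
collide.

\begin{lemma}
\label{lemma:power}
Suppose that $\varphi\colon N\to\f$ satisfies
$\sum_{x^p=1}\varphi(x)\neq0$. Then $\deg\varphi\geq\frac{p-1}{p}\,\sigma$.
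\end{lemma}

\begin{proof}
Put $s=\deg\varphi$ and $\Phi=\sum_{x\in N}\varphi(x)x^{-1}$. Let
$\tau\colon\f N\to\f$ pick out the coefficient of the identity element. The
bilinear form $(y,y')\mapsto\tau(yy')$ is nondegenerate, and
$\tau(\Phi y)=\varphi(y)$. So $\Phi$ is orthogonal to~$I^{>s}$.

The orthogonal complement of $I^{>s}$ contains $I^{\sigma-s}$, since
$I^{>\sigma}=0$. Replacing each exponent $a_i$ by $p-1-a_i$ matches the
monomials of weight at least $\sigma-s$ with those of weight at most~$s$. So
the two spaces have the same dimension, and $\Phi\in I^{\sigma-s}$.

Now $\tau(\Phi^p)$ is the sum of $\varphi(x_1)\cdots\varphi(x_p)$ over all
tuples with $x_1^{-1}\cdots x_p^{-1}=1$. Cyclic rotation permutes these tuples
and preserves the summands. Orbits of length~$p$ contribute zero, and therefore
\[
\tau(\Phi^p)=\sum_{x^p=1}\varphi(x)^p=\sum_{x^p=1}\varphi(x)\neq0\,.
\]
So $\Phi^p$ is a nonzero element of $I^{p(\sigma-s)}$, which forces
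$p(\sigma-s)\leq\sigma$.
\end{proof}

\section{The rank bound}
\label{sect:bound}
\noindent
Let $w$ be a weight function on~$G$, and put $N=\{x\in G\mid w(x)>0\}$. This is
a normal subgroup. The restriction of~$w$ to~$N$ is strictly positive and has
mass~$m(w)$, so \S\ref{sect:algebra} applies to it.

Fix a subgroup $H\leq G$ of order $p^n>1$, with basis $h_1,\ldots,h_n$ and
weights $u_1\geq\cdots\geq u_n\geq0$. Write $t_+=\max(t,0)$, and define
\[
T(t)=\sum_{0\leq i_1,\ldots,i_n<p}(t-i_1u_1-\cdots-i_nu_n)_+\,.
\]

\begin{proposition}
\label{prop:function}
Let $L\leq G$ have weights $v_1,\ldots,v_k$. There is a function
$\varphi\colon N\to\f$ which is invariant under conjugation by~$H$, takes the
value~$1$ at the identity, vanishes on the rest of $L\cap N$, and satisfies
\[
\deg\varphi\leq(p-1)\sum_{j=1}^kT(v_j)\,.
\]
\end{proposition}

\begin{proof}
Choose a chief series $(K_j)$, a basis $(g_j)$ and coordinates $(f_j)$ for~$N$
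as in \S\ref{sect:algebra}. Let $J$ be the set of those $j$ with
$L\cap K_j\neq L\cap K_{j-1}$. The numbers $w(g_j)$ for $j\in J$ are the
nonzero weights of~$L$. If $1\neq x\in L\cap N$, then
$x\in K_j\setminus K_{j-1}$ for some $j\in J$, and $f_j(x)\neq0$.

The functions on~$N$ form an $\f H$-module. Let $Y$ be the submodule generated
by the $f_j$ with $j\in J$, and let $\varphi$ be the indicator function of the
set of common zeros of~$Y$. This set is $H$-invariant, and it meets $L\cap N$
in exactly the identity element.

As the monomials in the $h_i-1$ span $\f H$, the space $Y$ is spanned by the
functions
\[
f_{j,i}=(h_1-1)^{i_1}\cdots(h_n-1)^{i_n}f_j\qquad
(j\in J,\ 0\leq i_1,\ldots,i_n<p)\,.
\]
Hence $\varphi=\prod_{j,i}(1-f_{j,i}^{\,p-1})$. By Lemma~\ref{lemma:degree} we
have $\deg f_{j,i}\leq w(g_j)-i_1u_1-\cdots-i_nu_n$, and the bound on
$\deg\varphi$ follows.
\end{proof}

\begin{lemma}
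\label{lemma:sum}
For $j<n$ we have $T(u_j)\leq p^{n-j}u_j-(p-1)p^{n-j-1}u_{j+1}$. For
$1\leq k\leq n$ we have
\[
\sum_{j=k}^nT(u_j)\leq p^{n-k}u_k\,.
\]
\end{lemma}

\begin{proof}
A term of $T(u_j)$ vanishes unless $i_1=\cdots=i_j=0$. In particular
$T(u_n)=u_n$. For $j<n$ there remain $p^{n-j}$ terms, each at most~$u_j$. Of
these, $(p-1)p^{n-j-1}$ have $i_{j+1}\geq1$, and so are at most $u_j-u_{j+1}$.
This proves the first inequality. The second follows by downward induction
on~$k$.
\end{proof}

\noindent
Taking $L=H$ we obtain:

\begin{corollary}
\label{coroll:function}
There is an $H$-invariant function $\varphi$ on~$N$ of degree at most
$(p-1)p^{n-1}$ which is $1$ at the identity and $0$ on the rest of $H\cap N$.
\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:weight} we may choose $w$ with $m(w)\geq\rank(G)$. Take $H$
to be the given maximal elementary abelian subgroup, and take $\varphi$ from
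Corollary~\ref{coroll:function}. The group $H$ acts by conjugation on
$\{x\in N\mid x^p=1\}$. By maximality of~$H$, the set of fixed points is
$H\cap N$. All other orbits have length divisible by~$p$, and $\varphi$ is
constant on orbits. Hence
\begin{equation}
\label{eqn:fixed}
\sum_{x\in N,\ x^p=1}\varphi(x)=\sum_{x\in H\cap N}\varphi(x)=1\,.
\end{equation}
Lemma~\ref{lemma:power} now gives
\[
\frac{(p-1)^2}{p}\,m(w)\leq\deg\varphi\leq(p-1)p^{n-1}\,,
\]
that is $m(w)\leq p^n/(p-1)$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:centric}]
Again choose $w$ with $m(w)\geq\rank(G)$, and take $\varphi$ from
Corollary~\ref{coroll:function}. This time all fixed points of~$H$ on~$N$ lie
in $H\cap N$, and so $\sum_{x\in N}\varphi(x)=1$. By
Lemma~\ref{lemma:degree}(3) we have
$(p-1)m(w)\leq\deg\varphi\leq(p-1)p^{n-1}$.
\end{proof}

\section{Odd primes}
\label{sect:odd}
\noindent
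We shall use the following theorem of Buckley~\cite{Buckley}. Let $p$ be odd,
and let $C$ be a $p$-group whose elements of order~$p$ are all central. Then
$\Omega_k(C)=\{x\in C\mid x^{p^k}=1\}$ for each~$k$, and the elements of
order~$p$ in $C/\Omega_k(C)$ are again central.

In particular $\Omega_{k+1}(C)/\Omega_{k-1}(C)$ has class at most two for
$k\geq1$, and its derived subgroup has exponent dividing~$p$. So the $p$th
power map on it is a homomorphism. It follows that $x\mapsto x^{p^k}$ induces
an injective homomorphism $\Omega_{k+1}(C)/\Omega_k(C)\to\Omega_1(C)$.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
If $n=1$ then $E$ is central and $\rank(G)=1$, so assume $n\geq2$. Let $w$ have
maximal mass, and use the notation of \S\ref{sect:bound} with $H=E$. Note that
$\Omega_1(Z(G))\leq E$. By Lemma~\ref{lemma:extend}, its nontrivial elements
have weight~$1$. In particular $u_1=1$.

(1) Here $u_1=u_2=1$, so Lemma~\ref{lemma:sum} gives
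\[
\sum_{j=1}^nT(u_j)=T(u_2)+\sum_{j=2}^nT(u_j)\leq2p^{n-2}\,.
\]
Using this estimate in the proof of Theorem~\ref{thm:main}, we obtain
$m(w)\leq2p^{n-1}/(p-1)\leq p^{n-1}$.

(2) Put $C=C_G(E)$, so that $\Omega_1(C)=E$ is central in~$C$. For $t>0$ put
$C_t=C\cap G_t$. By Buckley's theorem and~(W3), the map $x\mapsto x^{p^k}$
embeds $\Omega_{k+1}(C_t)/\Omega_k(C_t)$ in $E\cap G_{p^kt}$. For $k\geq1$ the
image does not contain~$z$, whereas $E\cap G_{p^kt}$ contains~$z$ unless it is
trivial. So for $k\geq1$ the rank of the image is at most the number of
$j\geq2$ with $u_j\geq p^kt$.

Hence, for each $t>0$, the number of weights of~$C$ which are at least~$t$ is no
more than the number of terms which are at least~$t$ in the list
\[
u_1\,,\qquad u_j/p^k\quad(2\leq j\leq n,\ k\geq0)\,.
\]
The function $T$ is nondecreasing, with $T(0)=0$ and $T(t/p^k)\leq T(t)/p^k$.
So by Lemma~\ref{lemma:sum}, the sum of $T(v)$ over the weights $v$ of~$C$ is
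at most
\[
T(u_1)+\frac{p}{p-1}\sum_{j=2}^nT(u_j)
\leq p^{n-1}-\Bigl(p-1-\frac{p}{p-1}\Bigr)p^{n-2}u_2\leq p^{n-1}\,.
\]
Apply Proposition~\ref{prop:function} with $L=C$. The resulting function has
degree at most $(p-1)p^{n-1}$. Its sum over~$N$ equals its sum over the set
$C\cap N$ of fixed points of~$E$, which is~$1$. So $m(w)\leq p^{n-1}$ by
Lemma~\ref{lemma:degree}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Jordan}]
We may assume $A\neq1$. Let $\theta$ be the indicator function of
$\{x\in M\mid x^p=1\}$, and put $\beta=(p-1)b$. Let $\mathcal K$ be the set of
weight functions on~$M$ for which $\deg\theta\leq\beta$. It is stable under
$\Aut(M)$. It is also closed, being defined by one linear inequality for each
product on which $\theta$ is nonzero.

Let $w$ be the midpoint of $u,v\in\mathcal K$. Each $x\neq1$ in~$M$ is a product
of elements $y$ with $u(y)+v(y)\geq2w(x)$. So by~\eqref{eqn:product}, a product
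of $w$-weight greater than~$\beta$ is a sum of products whose $u$-weight and
$v$-weight add up to more than~$2\beta$. Then $\theta$ vanishes on each
summand, and so $w\in\mathcal K$.

Next we show that $w_A\in\mathcal K$. Let $\mathfrak a$ be the augmentation
ideal of~$\f A$. As $A$ is normal in~$M$, products of $w_A$-weight greater
than~$\beta$ lie in $\f M\cdot\mathfrak a^{\beta+1}$. So it is enough to show
that $\theta$ vanishes on $g\,\mathfrak a^{\beta+1}$ for one $g$ from each coset
of~$A$. This is clear if $\theta$ is zero on the coset, so take $g$ with
$g^p=1$. For $a\in A$ we then have $(ga)^p=a^{g^{p-1}}\cdots a^ga$. So
$a\mapsto\theta(ga)$ is the indicator function of the kernel of $(g-1)^{p-1}$
on the vector space~$A$. The codimension of this kernel is the number of Jordan
blocks of size~$p$, which is at most~$b$. The function is therefore a
polynomial of degree at most~$\beta$, and so it vanishes
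on~$\mathfrak a^{\beta+1}$.

By Corollary~\ref{coroll:invariant} there is a $G$-invariant $w\in\mathcal K$
with $m(w)\geq\rank(A)$. Extend it by zero to~$G$, and take $N$ and~$\varphi$ as
in the proof of Theorem~\ref{thm:main}. The restriction of~$\theta$ to~$N$ has
degree at most~$\beta$, and \eqref{eqn:fixed} says that
$\sum_{x\in N}\varphi(x)\theta(x)=1$. So Lemma~\ref{lemma:degree} gives
$(p-1)m(w)\leq(p-1)p^{n-1}+(p-1)b$.
\end{proof}

\begin{rk}
Suppose that $\rank(A)>p^{n-1}$ in Theorem~\ref{thm:Jordan}. Then the
restriction of~$A$ to some subgroup of order~$p$ in~$M$ has a nonzero projective
summand. This is the property which condition (PS) of~\cite{GHL} demands of
central subgroups.
\end{rk}

\section{A rank four example and its wreath products}
\label{sect:example}
\noindent
It remains to supply the lower bounds. We begin with $p=2$ and $n=2$. Let $U$
be the group of upper unitriangular $3\times3$ matrices over~$\f[4]$, written as
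triples with
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab')\,.
\]
Write $\bar a=a^2$. The unitary automorphism
\[
\gamma(a,b,c)=(\bar b,\,\bar a,\,\bar c+\bar a\bar b)
\]
has order two, and we put $P=U\rtimes\langle\gamma\rangle$. The fixed points
of~$\gamma$ are the triples $(a,\bar a,c)$ with $c+\bar c=a\bar a$. Such a
triple has square $(0,0,a\bar a)$, so the only involution among them is
$z=(0,0,1)$. As $C_P(\gamma)=C_U(\gamma)\times\langle\gamma\rangle$, the subgroup
$\langle z,\gamma\rangle$ is maximal elementary abelian of order~$4$. On the
other hand, the triples $(a,0,c)$ form an elementary abelian subgroup of rank
four.

\begin{proof}[Proof of Corollary~\ref{coroll:main} and of sharpness in
Theorem~\ref{thm:centric}]
The upper bounds in the corollary come from Theorem~\ref{thm:main}, since the
rank is an integer.

Given $E\leq G$, form the wreath product $G\wr C_p=G^p\rtimes\langle t\rangle$,
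and let $\delta\colon G\to G^p$ be the diagonal map. The subgroup
$E'=\delta(E)\times\langle t\rangle$ has order $p\abs E$, and its centralizer
is $\delta(C_G(E))\times\langle t\rangle$. So if $E$ is maximal elementary
abelian, or contains its centralizer, then the same holds for~$E'$. Moreover
$\rank(G\wr C_p)\geq p\rank(G)$.

Iterating from $G=E=C_p$ gives groups of rank at least $p^{n-1}$ with a
self-centralizing elementary abelian subgroup of order~$p^n$. Iterating from
$P$ and $\langle z,\gamma\rangle$ gives $r_2(n)\geq2^n$ for all $n\geq2$.
\end{proof}

\begin{remark}
For odd~$p$ the factor $p/(p-1)$ cannot be removed by a better estimate of the
mass. Let $E_0$ be elementary abelian of order $p^{n-1}$, and let $G$ be the
regular wreath product $C_{p^k}\wr E_0$. Then $\Omega_1(Z(G))\times E_0$ is
maximal elementary abelian of order~$p^n$. Give the elements of order $p^j>1$
in the base group weight $p^{1-j}$, and all elements outside the base group
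weight~$0$. This weight function has mass
$p^{n-1}(1+p^{-1}+\cdots+p^{1-k})$, which tends to $p^n/(p-1)$ as $k$ grows.

Whether $r_p(n)=p^{n-1}$ for all odd~$p$ and all~$n$ therefore remains
undecided here. By Theorem~\ref{thm:odd}, a counterexample would resemble these
groups in two respects: its centre would be cyclic, and the central elements of
order~$p$ would have $p$th roots centralizing the maximal elementary abelian
subgroup.
\end{remark}

\end{document}
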